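\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,paralist,xspace,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\expand}{\texttt{Expand}\xspace}
\newcommand{\enclose}{\texttt{Enclose}\xspace}
\newcommand{\unravel}{\texttt{Unravel}\xspace}
\newcommand{\pipeaut}{\textsc{Pipe Automorphism}\xspace}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1}}

\title{Isomorphism of Complexes in 3-Space\\ with Applications to Constrained Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the isomorphism problem for simplicial complexes that embed
  into $\R^3$ or, more generally, into some 3-manifold. We show that it
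  can be solved in $2^{O(b\log b)}n^{O(1)}$ time, where $n$ is the number
  of simplices and $b$ is the first Betti number. The algorithm needs no
  embedding, and it also computes the automorphism group. In particular,
  isomorphism of simply connected complexes in $\R^3$ is decidable in
  polynomial time. This is a three-dimensional counterpart of the
  classical theorem on planar graphs, and it improves on the
  quasipolynomial bound that follows from general graph isomorphism.
  Without embeddability, or without a bound on $b$, the problem is as hard
  as graph isomorphism. As applications, we obtain polynomial-time
  isomorphism tests for c-planar clustered graphs and for simultaneously
  planar pairs of graphs whose shared graph is connected.
\end{abstract}

\section{Introduction}

Two simplicial complexes are \emph{isomorphic} if some bijection between
their vertices maps the simplices of one onto the simplices of the other.
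In general, deciding this is equivalent to graph isomorphism, for which
Babai~\cite{Babai} gave a quasipolynomial algorithm. Topological
restrictions were among the first to yield polynomial-time algorithms.
Hopcroft and Tarjan~\cite{HT} solved the problem for planar graphs, and
graphs of bounded genus followed~\cite{FM,Miller}.

Parts of the theory of planar graphs have since been carried over to three
dimensions, where simply connected 2-complexes in $\R^3$ take the place of
connected planar graphs. Carmesin~\cite{Carmesin} proved an analogue of
Kuratowski's theorem for them, and Georgakopoulos and Kim~\cite{GK} proved
an analogue of Whitney's theorem on unique embeddings. Like planarity, the
embeddability of a simply connected 2-complex can be tested in polynomial
time~\cite{Carmesin,FT,BFR}. This raises the question whether the
isomorphism test has an analogue as well. To our knowledge, nothing better
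than the general quasipolynomial bound was known, even for contractible
complexes in $\R^3$.

We answer the question affirmatively. Our algorithm decides isomorphism
of complexes that embed into a 3-manifold, orientable or not, in
$2^{O(b\log b)}n^{O(1)}$ time. Here $n$ is the number of simplices and
$b=b_1(X)=\dim H_1(X;\mathbb Q)$ is the first Betti number of the complex
$X$, which is zero if $X$ is simply connected. Planar graphs are a special
case, since the cone over a planar graph is contractible and embeds into
$\R^3$. Similar constructions cover c-planar clustered graphs and
simultaneously planar pairs of graphs. Neither of the two hypotheses can
be removed unless graph isomorphism is in~P.

\subsection{Technical Contribution}

The test for planar graphs decomposes its input canonically into a tree
of parts, each of which is either trivial or has an essentially unique
embedding. For a complex, the freedom in the embedding is harder to
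locate. The triangles around an edge $pq$ correspond to the edges at a
vertex of the link of $p$, and also to the edges at a vertex of the link
of $q$. Their cyclic order has to suit both links. If both vertices are
cut-vertices, then each link alone allows many orders and has many
symmetries, although the two links together may be rigid. Planarity of the
individual links is in fact of no help: the interaction along a single
edge can encode an arbitrary graph (Theorem~\ref{thm:hard}).

Algorithms for embeddability deal with such an edge by isolating the two
cut-vertices in links of their own and then merging these
links~\cite{Carmesin,FT,BFR}. If the complex embeds, the merged link is
again planar. Together with operations based on PQ-trees, this eventually
removes all edges that lie in many faces. These algorithms make arbitrary
choices and discard information, so they do not preserve isomorphisms. We
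give versions of their operations that respect all symmetries and that can
be undone. They lead to a structure of bounded degree, to which Luks's
algorithm~\cite{Luks} applies.

One step cannot be undone from its result alone. A merged link may be
disconnected, and we then have to remember which of its components belong
together and how they were aligned. This information has unbounded degree.
We show that every independent cycle in it accounts for a unit of the
first Betti number. For $b=0$ it is therefore a forest, which we process
from the leaves. In general a core of cycle rank at most $b$ remains, which
we handle by enumeration and computations in permutation groups. The
recursive calls return whole automorphism groups, so that every part of the
complex takes part in only one of them.

\subsection{Related Work}

Planar graph isomorphism can be solved in linear time~\cite{HW}.
Isomorphism is fixed-parameter tractable in the genus~\cite{Neuen}, and it
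is polynomial on every class that excludes a topological minor~\cite{GM}.
These results do not apply to the skeleta or incidence graphs of our
complexes. For example, the 2-skeleton of a cyclic 4-polytope is simply
connected and embeds into $\R^3$, and its graph is complete.

For triangulated connected 3-manifolds, an isomorphism is determined by
its restriction to one tetrahedron, which gives a polynomial-time
test~\cite{Burton}. Kaibel and Schwartz~\cite{KS} give such a test for
polytopes of bounded dimension. The same kind of propagation works for
connected 2-complexes whose links are planar and 3-connected, which is the
setting of the uniqueness theorem in~\cite{GK}. It fails once the
embedding is not unique, since an isomorphism need not respect a given
embedding. Deciding homeomorphism of general 2-complexes is equivalent to
graph isomorphism~\cite{OWW}.

The work closest to ours in technique concerns embeddability.
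Neuwirth~\cite{Neuwirth} described embeddability into an orientable
3-manifold in terms of compatible embeddings of the links. Building on
ideas of Carmesin~\cite{Carmesin}, Fulek and T\'oth~\cite{FT} showed how to
test this condition in polynomial time. Bl\"asius, Fink and
Rutter~\cite{BFR} gave a quadratic algorithm that works with planar graphs
whose vertices are matched by pipes. We use their notion of pipes, their
facts on splitting and joining embeddings, variants of two of their
operations, and their potential function. Section~\ref{sec:comparison}
describes the differences.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges. They have no loops unless
we say so. A vertex $u$ in a connected component $L$ is a
\emph{cut-vertex} if $L-u$ is disconnected. The \emph{cycle rank} of a
graph with $c$ connected components is $|E|-|V|+c$. Vertices and edges
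carry colors, and isomorphisms act on both and preserve the colors. To
\emph{tag} a color is to pair it with a symbol that has not been used
before. After each operation, we rename the colors to small integers.

\topic{Embeddings.}
In a plane graph, the \emph{rotation} of a vertex is the cyclic order of
its edges. We need two standard facts.

\begin{lemma}[{\cite[Section~2]{BFR}}]\label{lem:splitjoin}
  \leavevmode
  \begin{compactenum}[(i)]
  \item Let the vertices of a connected plane graph be partitioned into
    two sets that induce connected subgraphs. Take two copies of the graph,
    and contract the first set in one copy and the second set in the other.
    The results have planar embeddings in which the two new vertices have
    opposite rotations and all other vertices keep their rotations.
  \item Let $u$ and $v$ be vertices of two disjoint plane graphs, and let
    $\varphi$ be a bijection between their edges that maps the rotation of
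    $u$ to the reversed rotation of $v$. Remove $u$ and $v$, and fuse each
    edge $e$ at $u$ with $\varphi(e)$. The result has a planar embedding in
    which all remaining vertices keep their rotations.
  \end{compactenum}
\end{lemma}

\topic{PQ-Trees.}
A \emph{PQ-tree} is an unrooted tree whose inner nodes are \emph{P-nodes}
of degree at least~3 and \emph{Q-nodes} of degree at least~4. The edges at
a Q-node have a cyclic order that is prescribed up to reversal. The tree
\emph{represents} the cyclic orders of its leaves in the planar embeddings
that obey these prescriptions. The set of represented orders determines
the tree uniquely~\cite{BL,HM}. Let $u$ be a vertex of degree at least~3
in a planar graph that is not a cut-vertex. Then the rotations of $u$ in
the planar embeddings of its block are represented by a
PQ-tree~\cite[Section~2.5]{BR-PQ}. The orders common to two PQ-trees with
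the same leaves are represented by a PQ-tree, provided there are
any~\cite{Booth}. Both trees can be computed in polynomial time.

\topic{Permutation Groups.}
We store a permutation group by generators, and a coset by one element and
a group. The following can be done in polynomial time~\cite{FHL,Seress}:
computing orbits, reducing a generating set to polynomial size, and
finding all elements of a coset that map a given sequence of points to
another given sequence. We call the last set a \emph{transporter}. It is
empty or a coset. If a union of cosets $g_1\Gamma_1,\dots,g_k\Gamma_k$ is
known to be a coset, then it equals $g_1\Gamma$, where $\Gamma$ is
generated by the groups $\Gamma_i$ and the elements $g_1^{-1}g_i$. We also
use Luks's theorem~\cite{Luks}: the automorphism group of a colored graph
of bounded degree can be computed in polynomial time.

\topic{Systems.}
A \emph{pipe} $\rho=(u,v,\varphi)$ in a graph $G$ consists of two distinct
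vertices and a bijection $\varphi$ from the edges at $u$ to the edges at
$v$. We do not distinguish it from $(v,u,\varphi^{-1})$. Its \emph{degree}
is the degree of $u$ and $v$. A \emph{system} $S$ is a colored graph $G$
with a set of pipes such that every vertex belongs to at most one pipe,
and every vertex that belongs to none has degree~2. Its size $|S|$ is the
number of vertices and edges. Isomorphisms of systems are isomorphisms of
the graphs that preserve the pipes, including their bijections. A system
is \emph{valid} if $G$ has a planar embedding in which the bijection of
every pipe $(u,v,\varphi)$ maps the rotation of $u$ to the rotation of $v$
or to its reversal. We call such an embedding valid, too. It stays valid
when a connected component is mirrored.

The connected components of $G$ are the \emph{links} of $S$. Let $H(S)$ be
the graph, possibly with loops, that has the links as vertices and the
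pipes as edges. The subsystems that correspond to the connected components
of $H(S)$ are the \emph{pieces} of $S$.

\topic{The Complex of a System.}
To \emph{unravel} a pipe $(u,v,\varphi)$, we replace $u$ by one
\emph{copy} $(u,e)$ for each edge $e$ at $u$, which becomes the endpoint
of $e$. We do the same for $v$. Then we replace the pipe by edges between
$(u,e)$ and $(v,\varphi(e))$, one for each $e$. If we unravel all pipes,
every vertex has degree~2. The resulting cycles are the \emph{strands} of
$S$. Each strand traces a closed walk in $H(S)$, possibly of length zero.
Attaching a disk to $H(S)$ along each of these walks gives a 2-dimensional
cell complex $X(S)$. We write $\beta(S)=b_1(X(S))$. This is the dimension
of the rational cycle space of $H(S)$ modulo the walks of the strands. It
is additive over the pieces and does not depend on the colors.

\topic{Glued Systems.}
A \emph{connector} is a connected graph with colored vertices and with red
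and blue edges, in which every vertex has at most one edge of each kind.
Thus it is a single vertex, an alternating path, or an alternating cycle.
An isomorphism between connectors is determined by the image of one
vertex.

A \emph{glued system} $\GG$ consists of a system $S$, a set of disjoint
connectors, and a set of links of $S$, called \emph{sockets}. Each socket
$N$ comes with a connector $D_N$, a set of \emph{marked} vertices of $N$,
and a surjection $\pi_N$ from the marked vertices to the vertices of
$D_N$. A connector may have any number of sockets. We require the
following.
\begin{compactitem}
\item[$(\ast)$] Every isomorphism $g$ between pieces of $S$ maps sockets
  to sockets and marked vertices to marked vertices. For each socket $N$
  in its domain there is a bijection $g_N\colon D_N\to D_{g(N)}$ that
  preserves red and blue edges, though not necessarily vertex colors, and
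  that satisfies $\pi_{g(N)}\circ g=g_N\circ\pi_N$.
\end{compactitem}
Since $\pi_N$ is surjective, $g_N$ is unique. Hence $\Aut(S)$ acts on the
\emph{frames}, that is, on the pairs $(N,x)$ of a socket $N$ and a vertex
$x$ of $D_N$. An \emph{automorphism} of $\GG$ consists of an automorphism
$g$ of $S$ and a color-preserving automorphism of the union of the
connectors that agrees with $g_N$ for every socket $N$. The size $|\GG|$
includes the connectors, and $\GG$ is valid if $S$ is.

The \emph{incidence graph} $B(\GG)$ is bipartite. Its nodes are the pieces
and the connectors, and each socket $N$ is an edge between the piece
containing $N$ and $D_N$. The sockets are also vertices of $X(S)$. Let
$X(\GG)$ arise from $X(S)$ by identifying the sockets of each connector to
one point, where a connector without sockets gives an isolated point. We
write $\beta(\GG)=b_1(X(\GG))$.

\begin{lemma}\label{lem:betti}
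  If $B(\GG)$ has cycle rank $r$, then $\beta(\GG)=\beta(S)+r$.
\end{lemma}
\begin{proof}
  Add to $X(S)$ a point for each connector and an arc from this point to
  each of its sockets. The arcs form disjoint stars, and contracting them
  gives $X(\GG)$, so the two spaces are homotopy equivalent. Insert the
  arcs one by one. An arc raises $b_1$ by one if its ends are already
  connected, and leaves it unchanged otherwise. The first case occurs
  exactly when the corresponding edge closes a cycle in $B(\GG)$, which
  happens $r$ times.
\end{proof}

\section{The Pipe Automorphism Problem}\label{sec:main}

The problem \pipeaut asks for generators of the automorphism group of a
valid glued system $\GG$. No embedding is given. We solve it in
$2^{O(b\log b)}|\GG|^{O(1)}$ time, where $b=\beta(\GG)$.

\subsection{High-Level Algorithm}\label{sec:high}

We call an operation \emph{faithful} if there is a surjective homomorphism
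from the automorphism group of its output to that of its input that can be
evaluated in polynomial time. Generators for the output then give
generators for the input. We use three faithful operations, \expand,
\enclose and \unravel. The first two turn a system into a system, and the
third turns it into a glued system. All three preserve validity, and none
increases $\beta$. In addition, a reassembly procedure computes the group
of a glued system from the groups of disjoint, recolored subsystems.

The automorphism group of a valid system $S$ is computed as follows.
\begin{compactenum}
\item If all vertices have degree at most~3, use Luks's algorithm.
\item Otherwise, if $S$ has a restricted pipe
  (Section~\ref{sec:expand}), apply \expand and recurse on the result.
\item Otherwise, apply \enclose and then \unravel. Reassemble the
  resulting glued system, using recursive calls for the subsystems.
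\end{compactenum}
An instance of \pipeaut is solved by one reassembly on top of this
recursion. We first describe the individual steps and then bound the size
of the recursion.

\subsection{The Expand Operation}\label{sec:expand}

The operation \expand replaces a pipe by smaller ones when one of its
endpoints restricts the rotation. It is a variant of \texttt{PropagatePQ}
from~\cite{BFR}.

Let $\rho=(u,v,\varphi)$ be a pipe of degree at least~4 in a valid system
$S$, and identify the edges at $u$ with those at $v$ via $\varphi$. Let
$R(\rho)$ consist of the cyclic orders $\sigma$ of these edges with the
following property: each endpoint of $\rho$ that is not a cut-vertex has
rotation $\sigma$ in some planar embedding of its block. This set is
closed under reversal, and it contains the rotations of $u$ and $v$ in
every valid embedding. In particular it is not empty. We call $\rho$
\emph{restricted} if $R(\rho)$ does not contain all cyclic orders. In this
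case at least one endpoint is not a cut-vertex, and $R(\rho)$ is
represented by a PQ-tree that has a Q-node or at least two inner nodes.

In this tree, replace each Q-node of degree $k$ by a cycle of length $k$
whose vertices take over one edge each, in the prescribed order. Let
$T_\rho$ be the resulting graph without the leaves. It is connected and
has at least two vertices. Each edge at $u$ corresponds to a leaf, and we
assign it to the vertex of $T_\rho$ to which this leaf was attached.

The operation \expand treats all restricted pipes at once. For each of
them, it replaces both $u$ and $v$ by a copy of $T_\rho$ and attaches
their edges to the assigned vertices. It replaces $\rho$ by one pipe for
each vertex of $T_\rho$, which connects the two copies of this vertex and
maps corresponding edges to each other. The vertices of a copy receive the
tagged color of the vertex they replace. The edges inside the copies
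receive a new color.

\begin{lemma}\label{lem:expand}
  On a valid system $S$, \expand is faithful and runs in polynomial time.
  The result $S'$ is valid, and $\beta(S')=\beta(S)$.
\end{lemma}
\begin{proof}
  The running time follows from the facts on PQ-trees. The inserted copies
  are the connected components formed by the edges of the new color. An
  automorphism of $S'$ therefore permutes them. We recover $S$ by
  contracting each copy to a vertex and combining the bijections of its
  pipes on the old edges. This defines a homomorphism
  $\Aut(S')\to\Aut(S)$. An automorphism $g$ of $S$ maps $R(\rho)$ to
  $R(g(\rho))$. As a PQ-tree is determined by its orders, $g$ extends to an
  isomorphism $T_\rho\to T_{g(\rho)}$ for each restricted pipe, and thus to
  an automorphism of $S'$. Hence the homomorphism is surjective.

  Take a valid embedding of $S$. The rotation of $u$ lies in $R(\rho)$, so
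  we can draw $T_\rho$ without crossings in a small disk around $u$. At $v$
  we use the same drawing or its mirror image. Corresponding vertices then
  have equal or opposite rotations, so $S'$ is valid.

  Finally, $H(S')$ arises from $H(S)$ by replacing $\rho$ with parallel
  edges $\rho_\alpha$, one for each vertex $\alpha$ of $T_\rho$. An old
  strand uses one of them wherever it used $\rho$. The only new strands
  come from the edges $\alpha\alpha'$ of $T_\rho$, and they trace the walks
  $\rho_\alpha-\rho_{\alpha'}$. Since $T_\rho$ is connected, factoring out
  these walks identifies all the edges $\rho_\alpha$ again. Thus
  $\beta(S')=\beta(S)$.
\end{proof}

\subsection{The Enclose Operation}\label{sec:enclose}

The operation \enclose moves the vertices of maximum degree into links of
their own. For cut-vertices, this is the enclosing or encapsulation step
of~\cite{FT,BFR}. Throughout this section, $S$ is a valid system of
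maximum degree $d\ge4$ without restricted pipes.

We call two vertices $u\ne w$ of degree $d$ in a link $L$ \emph{partners}
if every connected component of $L-\{u,w\}$ has exactly one edge to $u$
and exactly one edge to $w$. Partners are joined by $d$ internally
disjoint paths, and neither of them is a cut-vertex. The next lemma can be
derived from the decomposition into triconnected components, as
in~\cite{BFR}. We give a direct proof.

\begin{lemma}\label{lem:partner}
  Every vertex $u$ of degree $d$ that is not a cut-vertex has exactly one
  partner.
\end{lemma}
\begin{proof}
  Let $L$ be the link of $u$. Subdivide each edge at $u$ by a new vertex,
  called a \emph{terminal}, and delete $u$. The resulting graph $K$ is
  connected, and its $d$ terminals have degree~1. There are no two disjoint
  paths in $K$ that join four distinct terminals in pairs. Such paths would
  give two cycles of $L$ that meet only in $u$. Their edges could not
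  alternate around $u$ in a planar embedding of the block, so the pipe of
  $u$ would be restricted.

  Take a minimal subtree of $K$ that contains all terminals. If it had two
  vertices of degree at least~3, then deleting an edge between them would
  leave two subtrees with at least two terminals each. This was just
  excluded. The tree therefore consists of a vertex $w$ and $d$ disjoint
  \emph{legs} attached to $w$, each ending in a terminal.

  Suppose that two terminals are connected in $K-w$. Then $K-w$ contains a
  path that joins two different legs and is otherwise disjoint from the
  tree. It extends to a path between the terminals of these legs. As
  $d\ge4$, two other legs and $w$ form a second path that is disjoint from
  the first, a contradiction. So the terminals lie in $d$ different
  components of $K-w$. The vertex $w$ has an edge to each component of
  $K-w$, and its degree is at most $d$. Hence there are no further
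  components, and each has exactly one edge to $w$. A component that
  consists only of its terminal corresponds to an edge $uw$. The others
  correspond to the components of $L-\{u,w\}$. Thus $w$ is a partner of
  $u$.

  For any vertex $w'\notin\{u,w\}$, at least $d-1$ of the $d$ disjoint
  paths from $u$ to $w$ avoid $w'$. The component of $L-\{u,w'\}$ that
  contains $w$ thus has more than one edge to $u$, and $w'$ is not a
  partner of $u$.
\end{proof}

A \emph{hub} is a set that consists of a single cut-vertex of degree $d$
or of two partners. By Lemma~\ref{lem:partner}, the hubs partition the
vertices of degree $d$. The operation \enclose does the following at once
for every hub $Z$ and every connected component $C$ of $L-Z$, where $L$ is
the link containing $Z$. It creates two vertices, a \emph{cap} and a
\emph{ray}. For each edge $e$ between $C$ and a vertex $x\in Z$, it moves
the end of $e$ from $x$ to the cap and inserts a new edge $e'$ between $x$
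and the ray. In the pipe of $x$, the edge $e'$ takes the place of $e$. The
cap and the ray are connected by a new pipe with the bijection
$e\mapsto e'$. We call the rays of one-vertex hubs \emph{end rays}. We use
four new colors for the caps, the end rays, the other rays, and the new
edges.

Afterwards, each hub forms a link together with its rays, which we call a
\emph{hub link}. End rays have degree less than $d$, and the other rays
have degree~2.

\begin{lemma}\label{lem:enclose}
  The operation \enclose is faithful and runs in polynomial time. The
  result $S'$ is valid, and $\beta(S')=\beta(S)$. No cap is a cut-vertex,
  and a vertex of $S$ outside the hubs is a cut-vertex in $S'$ if and only
  if it is one in $S$.
\end{lemma}
\begin{proof}
  The construction takes polynomial time and involves no choices, so every
  automorphism of $S$ extends to $S'$. To recover $S$, move the end of each
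  edge $e$ from its cap to the hub vertex of $e'$, let $e$ take the place
  of $e'$ in the pipe of that vertex, and delete the new objects. This uses
  only colors and pipes, so every automorphism of $S'$ induces one of $S$.
  Hence the operation is faithful.

  For the other claims, first consider a single hub $Z$. For every
  component $C$ of $L-Z$, both $C$ and $L-C$ are connected. Treating $C$
  amounts to the split of Lemma~\ref{lem:splitjoin}(i), where the cap is
  the contraction of $L-C$ and the ray is the contraction of $C$. We can
  perform these splits one after the other, and each preserves validity. A
  split replaces a vertex of $H(S)$ by two vertices and an edge between
  them. Contracting this edge gives back the old graph and the old walks of
  the strands, so $\beta$ does not change. The cap is not a cut-vertex,
  because $C$ is connected. Moreover, for every set $Y\subseteq V(C)$,
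  contracting the connected graph $L-C$ induces a bijection on the
  components that remain after deleting $Y$. Taking for $Y$ a single vertex
  shows that the cut-vertices in $C$ do not change.

  Any other hub $Z'$ of $L$ lies in a single component $C$ of $L-Z$, as two
  vertices cannot separate partners. Taking $Y=Z'$ shows that $Z'$ is still
  a hub and that its edges are grouped as before. Treating the hubs one by
  one therefore has the same result as treating them at once, and the
  claims follow.
\end{proof}

\subsection{The Unravel Operation}\label{sec:unravel}

The operation \unravel removes all pipes of maximum degree. Let $S$ be the
result of \enclose. On the vertices of the hubs, draw a red edge for each
pipe and a blue edge between the two vertices of each two-vertex hub. We
call the connected components of this graph \emph{chains}. Every vertex
has exactly one red edge and at most one blue edge. A chain is therefore
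an alternating cycle, or an alternating path that begins and ends with a
red edge. We call it \emph{closed} in the first case and \emph{open} in
the second. The two ends of an open chain are one-vertex hubs.

The operation \unravel unravels all pipes of all chains, as defined in
Section~\ref{sec:prelim}. The new edges receive a new color. A copy
$(x,e)$ receives the tagged color of $x$, together with the length of the
chain and the information whether it is open. Let $S'$ be the resulting
system. The hub links of a chain $D$ have been replaced by one or more new
links. We make $D$ a connector, with all vertices of the same color, and
we make these links its sockets. The marked vertices are the copies, and
$\pi_N(x,e)=x$. Let $\GG$ be the result.

\begin{lemma}\label{lem:unravel}
  The operation \unravel is faithful and runs in polynomial time. The
  result $\GG$ is a valid glued system, and $\beta(\GG)\le\beta(S)$.
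\end{lemma}
\begin{proof}
  We first describe the sockets. Let $D$ have the vertices
  $x_1,\dots,x_{2k}$ in this order. In the link of a two-vertex hub, the
  partners are joined by $d$ paths of length one or two. If $D$ is open,
  unraveling concatenates these paths into $d$ \emph{threads}. Each thread
  starts at an end ray of $x_1$, passes through one copy each of
  $x_1,\dots,x_{2k}$ in this order, and stops at an end ray of $x_{2k}$.
  Its inner vertices have degree~2. A socket is thus a subdivision of a
  connected bipartite graph on end rays. If $D$ is closed, a socket is a
  cycle that passes through copies of $x_1,\dots,x_{2k}$ periodically. In
  both cases $\pi_N$ is surjective.

  Next we verify $(\ast)$. By the choice of colors, an isomorphism $g$
  between pieces maps a socket $N$ to a socket whose chain has the same
  length and kind. It preserves copies, end rays, and new edges. If the
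  chain is open, then $g$ either preserves the direction of all threads of
  $N$ or reverses all of them, because a connected bipartite graph has only
  one bipartition. Accordingly, $g_N$ maps the $i$th vertex to the $i$th
  vertex for all $i$, or to the $(2k+1-i)$th vertex for all $i$. If the
  chain is closed, number the copies along each of the two cycles so that
  the map to the chain is reduction modulo $2k$. Then $g$ acts as
  $i\mapsto\pm i+c$, and this induces a map $g_N$ modulo $2k$. It preserves
  the red edges, since $g$ preserves the new edges, and hence also the blue
  ones. So $\GG$ is a glued system.

  Every automorphism of $S$ permutes the chains and induces an automorphism
  of $\GG$. Conversely, an automorphism of $\GG$ maps all copies of a
  vertex $x$ to copies of the same vertex, namely the image of $x$ in the
  connectors. It also preserves the new edges, which record the bijections
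  of the unraveled pipes. It therefore induces an automorphism of $S$.
  Hence the operation is faithful, and it clearly takes polynomial time.

  For validity, take a valid embedding of $S$. The hub links of an open
  chain are distinct. We join them in order by
  Lemma~\ref{lem:splitjoin}(ii), mirroring the next link first if
  necessary. Up to subdividing edges, this gives a planar embedding of the
  sockets in which each ray keeps its rotation up to reversal. The sockets
  of a closed chain are cycles, and their vertices have only one possible
  rotation. All other links are unchanged, so $S'$ is valid.

  Unraveling does not change the strands. Hence $X(\GG)$ arises from $X(S)$
  by collapsing, for each chain, the subgraph of $H(S)$ formed by its hub
  links and its pipes to a point. These subgraphs are connected and
  disjoint. For a connected subcomplex $A$ of a complex $X$, the exact
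  sequence of the pair shows that $H_1(X)\to H_1(X/A)$ is surjective. Thus
  $\beta(\GG)\le\beta(S)$.
\end{proof}

\subsection{Glued and Subcubic Systems}

We now describe the two places where groups are computed. The first is the
reassembly procedure. Its first phase follows the usual method for tree
isomorphism~\cite{AHU}.

\begin{lemma}\label{lem:glue}
  Let $\GG$ be a glued system with underlying system $S$ and with
  $\beta(\GG)\le b$. Then $\Aut(\GG)$ can be computed in
  $2^{O(b\log b)}|\GG|^{O(1)}$ time plus the time for computing
  $\Aut(S_1),\dots,\Aut(S_t)$. Here $S_1,\dots,S_t$ are non-empty systems
  that arise by partitioning the pieces of $S$ and changing colors.
\end{lemma}
\begin{proof}
  We alternate between the following two steps until $B(\GG)$ has no node
  of degree~1.

  \emph{Removing connectors.} Delete all connectors that have exactly one
  socket. For such a socket $N$, give each marked vertex $y$ a tagged color
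  that consists of its old color and the color of $\pi_N(y)$. From now on
  $N$ is not a socket, and its vertices are not marked. Because of the tag,
  isomorphisms map former sockets to former sockets, so $(\ast)$ still
  holds. Every automorphism of the old glued system restricts to one of the
  new. Conversely, an automorphism $g$ of the new glued system extends
  uniquely to the deleted connectors by the maps $g_N$, which preserve
  vertex colors by construction.

  \emph{Removing pieces.} Let $S_0$ consist of all pieces that contain
  exactly one socket, and assume that there is such a piece. We compute
  $\Aut(S_0)$ and call the orbit of a frame of $S_0$ its \emph{type}. For
  each vertex $x$ of a connector $D$, we add to its color the multiset of
  the types of the frames $(N,x)$, where $N$ ranges over the sockets of $D$
  in $S_0$. Then we delete $S_0$. Let $\GG'$ be the result. An automorphism
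  of $\GG$ maps $S_0$ to itself and preserves types. Restriction is
  therefore a homomorphism $\Aut(\GG)\to\Aut(\GG')$. We show how to lift
  any $g\in\Aut(\GG')$ and how to generate the kernel. This yields
  generators of $\Aut(\GG)$ from generators of $\Aut(\GG')$.

  Fix a vertex $x_D$ in each connector $D$. Since $x_D$ and $g(x_D)$ have
  the same color, there is a bijection $N\mapsto N'$ from the sockets of
  $D$ in $S_0$ to those of $g(D)$ in $S_0$ such that $(N,x_D)$ and
  $(N',g(x_D))$ have the same type. A transporter in $\Aut(S_0)$ gives an
  isomorphism $h$ from the piece of $N$ to the piece of $N'$ with
  $h_N(x_D)=g(x_D)$. The maps $h_N$ and $g$ agree on one vertex of $D$ and
  thus on all of $D$. Together, these isomorphisms $h$ extend $g$ to an
  automorphism of $\GG$.

  By the same argument, the kernel consists of the automorphisms of $S_0$
  that map each frame $(N,x_D)$ to a frame $(N',x_D)$ of the same
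  connector. It has two kinds of generators. For each piece, we take the
  stabilizer of its frame $(N,x_D)$, restricted to that piece. For any two
  frames $(N,x_D)$ and $(N',x_D)$ of the same type, we take an isomorphism
  between their pieces that maps one frame to the other, and we exchange
  the two pieces by this isomorphism and its inverse. Both kinds are found
  by transporter computations.

  \emph{The core.} When no node of degree~1 is left, we compute the
  automorphism group $\Gamma$ of the remaining system, if it is not empty.
  At this point every piece has taken part in exactly one such computation.
  Each connected component $K$ of the remaining incidence graph is a single
  node or has minimum degree at least~2. We identify $K$ with the part of
  the glued system that it describes. The group we seek is generated by the
  groups $\Aut(K)$ and by one exchange for each pair of isomorphic
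  components. It thus suffices to compute the set of isomorphisms $K\to K'$
  for all components $K$ and $K'$. On the pieces, each such isomorphism is
  the restriction of an element of $\Gamma$: extend it by its inverse on
  $K'$ if $K'\ne K$, and by the identity elsewhere.

  If $K$ is a single connector, we try all images of one vertex. If $K$ is
  a single piece, we use a transporter for the action of $\Gamma$ on the
  pieces. Otherwise, we enumerate the isomorphisms $\iota$ between the
  graphs $K$ and $K'$ that map pieces to pieces. To do so, we choose the
  image of one edge and traverse $K$. When we first reach a node of degree
  $k$, the image of one of its edges is known, and there are at most
  $(k-1)!\le k^{k-2}$ choices for the others. By Lemma~\ref{lem:betti}, the
  cycle rank of $K$ is at most $b$. Hence the non-negative numbers $k-2$
  sum to at most $2b-2$ over all nodes, and $k\le 2b$. So there are at most
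  $|\GG|\cdot(2b)^{2b}$ candidates.

  Fix $\iota$. The elements of $\Gamma$ that map every socket $N$ of $K$ to
  $\iota(N)$ form a transporter $A$. We process the connectors $D$ of $K$
  one at a time. For each of the at most $|V(D)|$ color-preserving
  isomorphisms $\delta\colon D\to\iota(D)$, we compute the elements of $A$
  that map every frame $(N,x)$ of $D$ to $(\iota(N),\delta(x))$. We replace
  $A$ by the union of these transporters. This union is empty or a coset.
  Indeed, if it contains $g$, then it equals $g\Lambda$, where $\Lambda$
  consists of those $h$ in the group $g^{-1}A$ for which the maps $h_N$ of
  all sockets of $D$ coincide and preserve colors. As the elements of
  $g^{-1}A$ fix all sockets of $K$, the set $\Lambda$ is a subgroup. In the
  end, the restrictions of the elements of $A$ are exactly the isomorphisms
  $K\to K'$ that induce $\iota$. This takes polynomial time for each
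  $\iota$, and the union over all $\iota$ is the required set.
\end{proof}

The second place is the base case of the recursion.

\begin{lemma}\label{lem:subcubic}
  The automorphism group of a system of maximum degree at most~3 can be
  computed in polynomial time.
\end{lemma}
\begin{proof}
  Build a graph with a node for each vertex $u$, each edge $e$, and each
  incident pair $(u,e)$. Color the nodes by their kind and by their
  original color. Join $(u,e)$ to $u$ and to $e$. For each pipe
  $(u,v,\varphi)$, join $u$ to $v$ and each pair $(u,e)$ to
  $(v,\varphi(e))$. This graph has maximum degree at most~4 and the same
  automorphisms as the system, so Luks's theorem applies.
\end{proof}

\subsection{Bounding the Recursion}

Step~3 of the algorithm can replace one pipe of degree $d$ by two pipes of
degree $d-1$. The decrease of the maximum degree alone thus does not rule
out exponential growth. We use the potential of Bl\"asius, Fink and
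Rutter~\cite{BFR}, which exploits that each new pipe has an endpoint that
is not a cut-vertex. A pipe of degree at most~3 has \emph{weight}~0. A
pipe of degree $d\ge4$ has weight $2(d-3)-1$ if both its endpoints are
cut-vertices, and weight $d-3$ otherwise. The potential $\Phi(S)$ is the
total weight of all pipes. It is additive over the pieces, and it is at
most the sum of the vertex degrees, so $0\le\Phi(S)\le2|S|$.

\begin{lemma}\label{lem:potential}
  There is a constant $c$ with the following property. Let $S$ be a valid
  system of maximum degree at most $\Delta$. Let $S'$ be the system that
  results from \expand in Step~2, or from \enclose and \unravel in Step~3.
  Then
  \begin{compactenum}[(i)]
  \item the maximum degree of $S'$ is at most $\Delta$,
  \item $\Phi(S')\le\Phi(S)-1$, and
  \item $|S'|+c\Delta\,\Phi(S')\le|S|+c\Delta\,\Phi(S)$.
  \end{compactenum}
\end{lemma}
\begin{proof}
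  Every new vertex has smaller degree than the pipe that caused its
  creation, which shows~(i).

  Consider \expand. Replacing a vertex by a connected graph does not change
  which other vertices are cut-vertices, so the untouched pipes keep their
  weights. Let $\rho$ be a restricted pipe of degree $d$, let $u$ be an
  endpoint that is not a cut-vertex, and let $L$ be its link. The weight of
  $\rho$ is $d-3$. New pipes of positive weight come only from P-nodes
  $\alpha$. Every component of $T_\rho-\alpha$ is assigned an edge of $u$,
  and $L-u$ is connected. Hence the copy of $\alpha$ on the side of $u$ is
  not a cut-vertex, and its pipe has weight $\deg(\alpha)-3$. If the
  PQ-tree has $j\ge2$ inner nodes with degrees $d_1,\dots,d_j$, then
  $\sum_i(d_i-2)=d-2$. The new weight is then at most
  $\sum_i(d_i-3)=d-2-j\le d-4$. If the only inner node is a Q-node, the new
  weight is $0\le d-4$. So each restricted pipe lowers the potential by at
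  least~1, and it adds $O(d)$ vertices and edges.

  Now consider \enclose and \unravel, and let $d$ be the maximum degree.
  By Lemma~\ref{lem:enclose}, and since \unravel changes only hub links,
  the pipes of degree less than $d$ keep their weights and no cap is a
  cut-vertex of $S'$. A two-vertex hub creates only pipes of degree~2. A
  one-vertex hub creates $j\ge2$ pipes with positive degrees
  $d_1,\dots,d_j$ that sum to $d$. Their total weight is
  $\sum_i\max\{d_i-3,0\}\le d-4$. Indeed, either all terms vanish, or one
  term equals $d_i-3$ and each other term is at most the corresponding
  degree minus one.

  Consider a chain with $k$ pipes. If it is closed, the potential drops by
  $k(d-3)\ge k$. If it is open and $k=1$, both endpoints of its pipe are
  cut-vertices of $S$, and the drop is at least $2(d-3)-1-2(d-4)=1$. If it
  is open and $k\ge2$, the drop is at least
  $k(d-3)-2(d-4)=k+(k-2)(d-4)\ge k$. In each case the chain adds $O(kd)$
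  vertices and edges. This proves (ii) and (iii).
\end{proof}

\begin{theorem}\label{thm:pipeaut}
  \pipeaut can be solved in $2^{O(b\log b)}m^{O(1)}$ time, where $m=|\GG|$
  and $b=\beta(\GG)$.
\end{theorem}
\begin{proof}
  We apply Lemma~\ref{lem:glue} to $\GG$ and compute the required groups
  with the algorithm of Section~\ref{sec:high}. By Lemmas~\ref{lem:betti},
  \ref{lem:expand}, \ref{lem:enclose} and~\ref{lem:unravel}, and since
  $\beta$ is additive over pieces, every system and glued system that
  occurs is valid and has $\beta\le b$. Correctness follows from the
  faithfulness of the operations and from Lemmas~\ref{lem:glue}
  and~\ref{lem:subcubic}.

  Up to colors, the recursive calls made for a system $S$ partition the
  pieces of the system $S'$ of Lemma~\ref{lem:potential}. We apply that
  lemma with $\Delta=m$. By~(ii), the depth of the recursion is $O(m)$.
  By~(iii), the sum of $|S|+cm\,\Phi(S)$ over all calls on one level does
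  not increase from one level to the next. It is $O(m^2)$ on the first
  level. Hence there are $O(m^3)$ calls, each on a system of size $O(m^2)$.
  We reduce the generating sets after every step, so each call takes
  $2^{O(b\log b)}m^{O(1)}$ time apart from its recursive calls.
\end{proof}

\section{Applications}

All our applications use the same translation into systems. A
\emph{polygonal complex} $X$ is a simple graph with colored vertices
together with a set of cycles, its \emph{faces}, which we regard as filled
by disks. The \emph{link graph} of a vertex $p$ has a vertex $(p,q)$ for
each edge $pq$. For each face $f$ through $p$ it has an edge $(p,f)$,
which joins the vertices for the two edges of $f$ at $p$. We call $X$
\emph{valid} if the link graphs have planar embeddings such that, for each
edge $pq$, the rotations of $(p,q)$ and $(q,p)$ give the same cyclic order
of the faces up to reversal.

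\begin{lemma}\label{lem:polygonal}
  For valid polygonal complexes of size at most $n$ and with first Betti
  number at most $b$, automorphism groups can be computed and isomorphism
  can be decided in $2^{O(b\log b)}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
  Take the disjoint union of the link graphs of $X$. For each edge $pq$,
  add a pipe between $(p,q)$ and $(q,p)$ that maps $(p,f)$ to $(q,f)$. Each
  vertex $p$ becomes a one-vertex connector with the color of $p$. Its
  sockets are the connected components of its link graph, with all vertices
  marked. Every link is a socket, so $(\ast)$ holds, and we obtain a valid
  glued system $\GG$. Its connectors, pipes and strands are the vertices,
  edges and faces of $X$. Hence $X(\GG)=X$ and $\Aut(\GG)\cong\Aut(X)$, and
  Theorem~\ref{thm:pipeaut} applies.

  To compare $X$ with $Y$, we compute the automorphism group of their
  disjoint union, whose first Betti number is at most $2b$. The complexes
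  are isomorphic if and only if each orbit of connected components contains
  equally many components of $X$ and of $Y$.
\end{proof}

We now turn to simplicial complexes, and we take embeddings to be
piecewise linear.\footnote{The proof uses only the embedding of a
  2-dimensional subcomplex. For these, topological and piecewise linear
  embeddability into a 3-manifold coincide~\cite{Bing}.}

\begin{theorem}\label{thm:complexes}
  Let $X$ and $Y$ be simplicial complexes that embed into 3-manifolds, have
  at most $n$ simplices, and have first Betti number at most $b$. Then
  $\Aut(X)$ can be computed, and isomorphism of $X$ and $Y$ can be decided,
  in $2^{O(b\log b)}n^{O(1)}$ time. In particular, isomorphism of simply
  connected complexes that embed into $\R^3$ is decidable in polynomial
  time.
\end{theorem}
\begin{proof}
  The dimension of $X$ is at most~3, so its barycentric subdivision has
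  size $O(n)$. Let $X'$ be the 2-skeleton of this subdivision, and color
  each vertex by the dimension of the simplex it stands for. Then $X'$ is a
  polygonal complex that encodes the face poset of $X$. Passing from $X$ to
  $X'$ therefore preserves isomorphisms and automorphisms, and it does not
  change $b_1$.

  It remains to see that $X'$ is valid, which is the easy direction of
  Neuwirth's criterion~\cite{Neuwirth}. We may assume that $X'$ lies in the
  interior of the manifold. A small sphere around a vertex $p$ meets $X'$
  in a planar embedding of the link graph of $p$. The rotation of $(p,q)$
  is the cyclic order of the triangles around the edge $pq$, and this order
  is the same along the whole edge, up to reversal. No orientation of the
  manifold is needed for this. The theorem now follows from
  Lemma~\ref{lem:polygonal}.
\end{proof}

A \emph{clustered graph} is a simple graph $G$ together with a rooted tree
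$T$ whose leaves are the vertices of $G$. It is \emph{c-planar} if $G$ has
a planar drawing with a disk for each inner node of $T$ such that the
disks have disjoint boundaries and are nested according to $T$, each disk
contains exactly the vertices below its node, and each edge crosses each
boundary at most once~\cite{FCE}. An isomorphism of clustered graphs is an
isomorphism of the rooted trees that induces an isomorphism of the graphs.

\begin{theorem}
  Isomorphism of c-planar clustered graphs is decidable in polynomial time.
\end{theorem}
\begin{proof}
  Let $X$ have the graph $T\cup G$ and one face for each edge $uv$ of $G$,
  formed by $uv$ and the path from $u$ to $v$ in $T$. Use different colors
  for the root, the other inner nodes, and the leaves. Isomorphisms of such
  complexes are exactly the isomorphisms of the clustered graphs. The faces
  are the fundamental cycles of the spanning tree $T$, so $b_1(X)=0$.

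  Take a c-planar drawing on the sphere and an inner node $\nu$. Shrink the
  disk of each inner child of $\nu$ to a point, and do the same with the
  outside of the disk of $\nu$ unless $\nu$ is the root. This gives a
  planar embedding of the link graph of $\nu$, which is the skeleton of
  $\nu$ in the sense of~\cite{BR-CD}. For a tree edge between two inner
  nodes, both rotations are the order in which the edges of $G$ cross the
  same boundary. The link graph of a leaf is a star, so it can match any
  rotation. Each edge of $G$ lies in only one face. Thus $X$ is valid, and
  Lemma~\ref{lem:polygonal} applies.
\end{proof}

A pair $(G_1,G_2)$ of simple graphs is \emph{simultaneously planar} if the
graphs have planar drawings that coincide on the shared graph
$G_1\cap G_2$. An isomorphism of pairs is a bijection between the vertex
sets of the unions that induces isomorphisms of the first graphs and of
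the second graphs. A connection between such pairs and complexes in
3-manifolds is noted in~\cite{FT}.

\begin{theorem}
  Isomorphism of simultaneously planar pairs with $n$ vertices whose shared
  graph has $k\ge1$ connected components is decidable in
  $2^{O(k\log k)}n^{O(1)}$ time.
\end{theorem}
\begin{proof}
  Let $X$ be the union of a cone over $G_1$ with apex $a_1$ and a cone over
  $G_2$ with apex $a_2$, where each apex has its own color. Isomorphisms of
  such complexes are exactly the isomorphisms of the pairs. The two cones
  are contractible and meet in the shared graph, so $b_1(X)=k-1$ by the
  Mayer--Vietoris sequence.

  The link graph of $a_i$ is $G_i$, and we embed it as in a simultaneous
  drawing. The link graph of a shared vertex $p$ consists of $(p,a_1)$ and
  $(p,a_2)$, a path of length two between them for each shared edge at $p$,
  and a pendant edge for each other edge at $p$. The rotations of $p$ in
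  $G_1$ and $G_2$ agree on the shared edges. This link graph therefore has
  a planar embedding in which $(p,a_1)$ has the first rotation and
  $(p,a_2)$ has the reversal of the second. The link graphs of the other
  vertices are stars, and each edge of $G_1\cup G_2$ lies in at most two
  faces. Thus $X$ is valid, and Lemma~\ref{lem:polygonal} applies.
\end{proof}

Finally, both hypotheses of Theorem~\ref{thm:complexes} are needed, and
embeddability cannot be weakened to planarity of the link graphs.

\begin{theorem}\label{thm:hard}
  Graph isomorphism reduces in polynomial time to isomorphism of
  \begin{compactenum}[(i)]
  \item simplicial complexes that embed into $\R^3$, and
  \item contractible simplicial 2-complexes whose link graphs are all
    planar.
  \end{compactenum}
\end{theorem}
\begin{proof}
  Every graph embeds into $\R^3$, which gives~(i). For~(ii), we may assume
  that the input graphs are connected and bipartite and have minimum degree
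  at least~2. To achieve this, add three vertices adjacent to all other
  vertices and then subdivide every edge. Given such a graph with color
  classes $U$ and $V$, form a tree from an edge $uv$ on two new vertices by
  joining $u$ to all of $U$ and $v$ to all of $V$. For each edge $xy$ of
  the graph with $x\in U$ and $y\in V$, add $xy$ and fill the cycle $xuvy$
  with four triangles around a new vertex.

  Each of these disks collapses from $xy$ onto the tree, so the complex is
  contractible. Every link graph is a cycle, a tree, or a subdivision of a
  star with parallel edges, and is therefore planar. The edges that lie in
  exactly one triangle form the given graph, so isomorphic complexes come
  from isomorphic graphs. Conversely, an isomorphism of connected bipartite
  graphs preserves or exchanges the color classes, so it extends to the
  complexes.
\end{proof}

\section{Comparison with Embeddability Testing}\label{sec:comparison}

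Each of our operations has a counterpart in the algorithms
of~\cite{FT,BFR}. The operation \expand corresponds to
\texttt{PropagatePQ}. It uses both endpoints of a pipe, since an
automorphism may exchange them. It also turns Q-nodes into cycles, so that
the final system has bounded degree. On an open chain with one pipe,
\enclose and \unravel together correspond to \texttt{EncapsulateAndJoin}.
Longer open chains correspond to the case of \texttt{SimplifyMatching} in
which two pipes are merged. Closed chains correspond to the toroidal
instances of Fulek and T\'oth.

An embeddability test may delete a toroidal part once it has been checked,
and it may treat the components of a merged link as unrelated. An
isomorphism test can do neither, because an isomorphism has to move all
sockets of a chain in the same way. This is the purpose of the connectors.
It is also the reason why the first Betti number enters our running time,
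although it plays no role in testing embeddability into some 3-manifold.

In another respect our task is easier. We only need that validity passes
from the input of an operation to its output, and never the converse. In
fact, validity serves only to guarantee that the blocks are planar and
that the sets $R(\rho)$ are not empty. On an arbitrary complex of
dimension at most~3, the algorithm therefore either computes the
automorphism group or detects that the complex embeds into no 3-manifold.

\section{Conclusion}

We have shown that isomorphism of complexes in 3-manifolds is
fixed-parameter tractable in the first Betti number. It is thus polynomial
for simply connected complexes in $\R^3$, for c-planar clustered graphs,
and for simultaneously planar pairs with a connected shared graph.

We have not optimized the degree of the polynomial, which depends on
Luks's algorithm and on general routines for permutation groups. It would
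be interesting to find a combinatorial algorithm for $b=0$ whose running
time is close to that for planar graphs. By Theorem~\ref{thm:hard}(i), a
polynomial dependence on $b$ would put graph isomorphism in~P. We leave
open whether the factor $2^{O(b\log b)}$ can be made quasipolynomial
in~$b$.

\end{document}
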